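# The boundary of TASEP and the Edrei–Thoma theorem for dual Grothendieck polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the specializations that are nonnegative on dual Grothendieck polynomials. The single Plancherel parameter of the Edrei–Thoma theorem is replaced by an arbitrary finite measure on $[0,1]$. This disproves and corrects a conjecture of Yeliussizov. We then determine the minimal Martin boundary of TASEP with geometric jumps, solving a problem of Gorin and Korotkikh, and that of the corner growth model. We also find the limit shape of Yeliussizov's analogue of the Plancherel measure.

## 1. Introduction

Identify a homomorphism $\mathrm{Sym}\to\mathbb R$ with the image of $H(z)=\sum_{n\ge0} h_nz^n$, and write $F[H]$ for the value of a symmetric function $F$. Let $g_{\lambda/\mu}$ be the dual Grothendieck polynomials [LP].

### Previous results

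Edrei [E] and Thoma [T] classified the Schur-positive specializations, and Matveev [Mat] the Macdonald-positive ones. Yeliussizov [Y1] treated the symmetric Grothendieck polynomials $G_\lambda$. His results were extended by Marberg [Mar] and by Gunna and Yeliussizov [GY]. These $K$-theoretic results work by reduction to the earlier classifications.

For the dual basis, Yeliussizov [Y1, §7] conjectured that every $H$ with all $g_{\lambda/\mu}[H]\ge0$ has the form
$$e^{\gamma z+\delta z/(1-z)}\prod_n\frac1{1-\alpha_nz}\prod_n\Big(1+\frac{\beta_nz}{1-z}\Big)\tag{1}$$
with nonnegative parameters.

Gorin and Korotkikh [GK] posed the problem of finding the Martin boundary of TASEP with geometric jumps. Equivalent forms ask for the Gibbs measures of the five-vertex model in a quadrant, or for the coherent systems on the Grothendieck deformation of the Gelfand–Tsetlin graph. They constructed a large family of examples, proved that those in a subfamily are extreme, and left completeness open.

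### New results

Let $\Omega$ be the set of triples $\omega=(\alpha,\beta,\sigma)$, where $\alpha_1\ge\alpha_2\ge\dots\ge0$, $\beta_1\ge\beta_2\ge\dots\ge0$, $\sigma$ is a nonnegative Borel measure on $[0,1]$, and
$$|\omega|:=\sigma([0,1])+\sum\alpha_i+\sum\beta_j<\infty .$$
Put
$$H_\omega(z)=\exp\Big(\int_{[0,1]}\frac{z\,\sigma(dt)}{1-tz}\Big)\prod_i\frac{1-z}{1-(1+\alpha_i)z}\prod_j(1+\beta_jz).$$

**Theorem A.** *For $H\in1+z\mathbb R[[z]]$ the following are equivalent:*

1. *$g_\lambda[H]\ge0$ for all $\lambda$;*
2. *$g_{\lambda/\mu}[H]\ge0$ for all $\lambda,\mu$;*
3. *$H=H_\omega$ for some $\omega\in\Omega$, which is then unique.*

The proof is elementary. It does not use the Edrei–Thoma theorem, and it yields that theorem as a corollary.

For the second result, set
$$G_{\lambda/\!/\mu}(y)=y^{|\lambda|-|\mu|}(1-y)^{o(\lambda,\mu)},\qquad o(\lambda,\mu)=\#\{i:\mu_i>\lambda_{i+1}\},$$
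if $\lambda/\mu$ is a horizontal strip, and $G_{\lambda/\!/\mu}(y)=0$ otherwise. Fix $p\in(0,1)$. Then $(1-p)G_{\lambda/\!/\mu}(p)$ is the transition probability of geometric TASEP. The particles sit at $\mu_i-i$ and attempt independent geometric jumps, each blocked by the old position of the particle ahead.

Let $\mathcal P_n$ be the set of partitions with at most $n$ rows. A *harmonic function* is a sequence $v_n:\mathcal P_n\to[0,\infty)$, $n\ge0$, with
$$v_n(\mu)=\sum_\lambda G_{\lambda/\!/\mu}(p)\,v_{n+1}(\lambda).$$
It is *normalized* if $v_0(\varnothing)=1$. Normalized harmonic functions correspond to the Gibbs measures mentioned above.

Let $\Omega_p=\{(k,\omega)\in\mathbb Z_{\ge0}\times\Omega:(1+\alpha_1)p<1\}$. For $(k,\omega)\in\Omega_p$ define
$$v^{k,\omega}_n(\lambda+(k^n))=\frac{g_\lambda[H_\omega]}{(p^kH_\omega(p))^n}\qquad(\lambda\in\mathcal P_n),$$
and let $v_n^{k,\omega}$ vanish on partitions not containing $(k^n)$.

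**Theorem B.** *Every normalized harmonic function equals $\int v^{k,\omega}\,d\pi$ for a unique probability measure $\pi$ on $\Omega_p$. The extreme normalized harmonic functions are exactly the $v^{k,\omega}$.*

The new assertions here are that the list is complete and that every member is extreme. In view of [GK], we claim no novelty for the existence of such examples.

Let $\operatorname{cor}(\mu)$ be the number of removable corners of $\mu$. The corner growth model (continuous-time TASEP) has generator $\mathcal Lf(\mu)=\sum_{\lambda=\mu+\square}(f(\lambda)-f(\mu))$. The equation $\mathcal Lf=(\gamma-1)f$ reads
$$\sum_{\lambda=\mu+\square}f(\lambda)=(\gamma+\operatorname{cor}(\mu))f(\mu).\tag{2}$$

**Theorem C.** *Let $\gamma>0$. The nonnegative solutions of (2) with $f(\varnothing)=1$ are exactly the functions $f(\lambda)=\int g_\lambda[H_\omega]\,\pi(d\omega)$, where $\pi$ is a probability measure on $\{|\omega|=\gamma\}$. The measure $\pi$ is unique.*

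For $\gamma=1$ this gives the minimal boundary of the chain that adds a uniformly chosen addable box at each step. Let $p_n(\lambda)$ be the law of that chain at time $n$. Yeliussizov [Y1, §8.1] asked for the limit shape of the probability measure $p_n(\lambda)g_\lambda[e^z]$. It is not on the scale $\sqrt n$.

**Theorem D.** *Under $p_n(\lambda)g_\lambda[e^z]$, for every $x>0$ the column lengths satisfy*
$$(3n/4)^{-2/3}\,\lambda'_{\lceil x(6n)^{1/3}\rceil}\longrightarrow\max(1-x^2,0)\quad\text{in probability.}$$

## 2. Quoted facts

**(F1)** [LP, Y2]. We have $g_{\lambda/\mu}[H_1H_2]=\sum_\nu g_{\lambda/\nu}[H_1]\,g_{\nu/\mu}[H_2]$. For $\mu\subset\lambda$,
$$g_{\lambda/\mu}[(1-xz)^{-1}]=x^{\operatorname{col}(\lambda/\mu)},\qquad \operatorname{col}(\lambda/\mu)=\sum_i\big(\lambda_i-\max(\mu_i,\lambda_{i+1})\big).$$
The $g_\lambda$ form a basis of $\mathrm{Sym}$. Each $g_\lambda$ is a nonnegative combination of Schur functions $s_\mu$ with $\mu_1=\lambda_1$.

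**(F2)** [LN, AY]. For $\lambda\in\mathcal P_n$,
$$g_\lambda[H]=\det\big([z^{\lambda_i-i+j}]\,H(z)(1-z)^{1-i}\big)_{i,j=1}^n .$$

**(F3)** [Y2]. The matrices $(G_{\lambda/\!/\mu}(y))$ commute for different $y$. Their products define $G_{\lambda/\!/\mu}(y_1,\dots,y_n)$, and $G_\lambda:=G_{\lambda/\!/\varnothing}=s_\lambda+{}$higher terms. As formal series in $y$,
$$\sum_\lambda G_{\lambda/\!/\mu}(y)\,g_\lambda=H(y)\,g_\mu .$$
The coefficient of $y$ gives the Pieri rule $h_1g_\mu=\sum_{\lambda=\mu+\square}g_\lambda-\operatorname{cor}(\mu)g_\mu$.

**(F4)** [IN]. For $\lambda\in\mathcal P_n$,
$$G_\lambda(y_1,\dots,y_n)=\frac{\det\big(y_i^{\lambda_j+n-j}(1-y_i)^{j-1}\big)}{\prod_{i<j}(y_i-y_j)} .$$
By the three-term Plücker relation, $Z=G_\lambda$ therefore satisfies, for every finite list $Y$,
$$\begin{aligned}&(a-b)(c-d)Z(Y,a,b)Z(Y,c,d)-(a-c)(b-d)Z(Y,a,c)Z(Y,b,d)\\&\qquad+(a-d)(b-c)Z(Y,a,d)Z(Y,b,c)=0.\end{aligned}\tag{3}$$

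**(F5)** [Dy; O, §9]. On a rooted, weighted graded graph with countable levels, every normalized nonnegative harmonic function is a mixture of extreme ones. The Markov chain associated with an extreme one has trivial tail $\sigma$-field.

## 3. Proof of Theorem A

The implication (2)⇒(1) is trivial.

### 3.1 The parameter space

Write $\mathrm{Leb}[y,x]$ for Lebesgue measure on $[y,x]$, and set
$$\xi_\omega=\sigma+\sum_i\mathrm{Leb}[1,1+\alpha_i]+\sum_j\mathrm{Leb}[-\beta_j,0].$$
Then $\log H_\omega(z)=\int\frac{z}{1-tz}\,\xi_\omega(dt)$. So the coefficients of $\log H_\omega$ are the moments of the compactly supported measure $\xi_\omega$. Hence $H_\omega$ determines $\omega$, and $h_1[H_\omega]=|\omega|$. Give $\Omega$ the topology of coefficientwise convergence of $H_\omega$.

Call $\frac{1-yz}{1-xz}$ *elementary* if $y\le x$, $x\ge0$ and $y\le1$. It corresponds to the measure $\mathrm{Leb}[y,x]$.

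**Lemma 1.** *The sets $\{|\omega|\le\gamma\}$ are compact. The series $H_\omega$ are exactly the coefficientwise limits of finite products of elementary series.*

*Proof.* If $|\omega|\le\gamma$, then $\xi_\omega$ has mass at most $\gamma$ and support in $[-\gamma,1+\gamma]$. From any sequence of such $\omega$, extract a subsequence along which $\xi_\omega$ converges weakly and each $\alpha_i,\beta_j$ converges. Since $\alpha_i,\beta_i\le\gamma/i$, the limit measure agrees outside $[0,1]$ with the sum of the limiting interval measures. So it is again some $\xi_\omega$. This proves compactness.

Finite products of elementary series have the form $H_\omega$, and by compactness so do their limits. Conversely, truncate $\alpha$ and $\beta$, approximate $\sigma$ by finitely many atoms, and approximate $m\delta_t$ by $N\,\mathrm{Leb}[t,t+m/N]$. ∎

### 3.2 Proof of (3)⇒(2)

By Lemma 1 and (F1), it suffices to treat an elementary series $E=\frac{1-yz}{1-xz}$. For $\nu\subset\lambda$ let $W(\lambda/\nu)=\prod_iW_i\ge0$, where
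$$W_i=\begin{cases}1,&\nu_i=\lambda_i,\\(x-y)x^{\lambda_i-\nu_i-1},&\lambda_{i+1}\le\nu_i<\lambda_i,\\(1-y)x^{\lambda_i-\lambda_{i+1}},&\nu_i<\lambda_{i+1}.\end{cases}$$
Weights of this form occur in [Y4]. Summing geometric series gives, for $0\le m\le\lambda_i$,
$$\sum_{\nu_i=m}^{\lambda_i}W_i\,y^{\nu_i-m}=x^{\lambda_i-\max(m,\lambda_{i+1})}.$$
Apply this successively for $i=1,2,\dots$ with $m=\max(\mu_i,\nu_{i+1})$. The right side does not depend on $\nu_{i+1}$, because $\nu_{i+1}\le\lambda_{i+1}$. We obtain
$$\sum_\nu W(\lambda/\nu)\,y^{\operatorname{col}(\nu/\mu)}=x^{\operatorname{col}(\lambda/\mu)} .$$
By (F1), the numbers $g_{\lambda/\nu}[E]$ solve the same unitriangular system. Hence $g_{\lambda/\nu}[E]=W(\lambda/\nu)\ge0$.

### 3.3 A Padé table

To prove (1)⇒(3), we factor $H$ along an antidiagonal of a Padé table and show that the factors are nearly elementary. Padé tables of totally positive series were studied in [AE].

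Call $H$ *positive* if $g_\lambda[H]\ge0$ for all $\lambda$, and put
$$w=\frac z{1-z},\qquad H^+=\frac H{1-z},\qquad\gamma=h_1[H].$$
If $H$ is positive, then $g_\lambda[H^+]=\sum_{\mu\subset\lambda}g_\mu[H]\ge1$ by (F1). A superscript $+$ marks objects built from $H^+$.

A *pair of type $(c,r)$* is a pair $(A,B)$, where $A$ is a polynomial in $w$ of degree at most $r$ and $B$ is a polynomial in $z$ of degree at most $c$. Its *error* is $HA-B$.

**Lemma 2.** *Let $H$ be positive and $c,r\ge0$. The pairs of type $(c,r)$ with error $O(z^{c+r+1})$ form a line. It is spanned by a pair $\Psi_{c,r}=(A_{c,r},B_{c,r})$ with constant terms $1$, whose error is*
$$(-1)^r\varepsilon_{c,r}z^{c+r+1}+\cdots,\qquad\varepsilon_{c,r}=\frac{g_{((c+1)^{r+1})}[H]}{g_{(c^r)}[H^+]}.$$
*In particular $\varepsilon_{c,r}\ge0$ and $\varepsilon^+_{c,r}>0$.*

*Proof.* For $\lambda=(m^n)$, the $(i,j)$ entry in (F2) is
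$$[z^{m+j}]\;H(z)(1-z)^{1-n}\cdot z^i(1-z)^{n-i}.$$
Unitriangular row operations replace $z^i(1-z)^{n-i}$ by $z^i$. Writing $F=H(z)(1-z)^{-r}=\sum F_kz^k$, we get
$$\det(F_{c-i+j})_{r\times r}=g_{(c^r)}[H^+]>0,\qquad\det(F_{c+1-i+j})_{(r+1)\times(r+1)}=g_{((c+1)^{r+1})}[H].$$

Now write $A=Q(z)/(1-z)^r$ with $\deg Q\le r$. The condition on the error determines $B$ and requires $[z^{c+i}]FQ=0$ for $1\le i\le r$. By the first determinant, this has a unique solution for each value of $Q(0)$. Cramer's rule gives the stated value of $[z^{c+r+1}]FQ$. ∎

Note that $A_{c,0}=1$ and $A_{0,r}=1/H+O(z^{r+1})$. For $c,r\ge1$ define
$$\Phi_{c,r}=wA^+_{c-1,r-1}=z+O(z^2).$$

**Lemma 3.** *For $c,r\ge1$ there are nonnegative numbers $a_{c,r},b_{c,r},x_{c,r},q_{c,r}$ such that*
$$A_{c,r-1}-A_{c,r}=a_{c,r}\Phi_{c,r},\qquad A_{c,r}-A_{c-1,r}=b_{c,r}\Phi_{c,r},\tag{4}$$
$$\Phi_{c,r}/z-A_{c-1,r}=x_{c,r}\Phi_{c-1,r},\qquad A_{c,r-1}-\Phi_{c,r}/w=q_{c,r}\Phi_{c,r-1}.\tag{5}$$
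*Here $x_{1,r}=q_{c,1}=0$. For $c=1$, the first identity in (5) is asserted only modulo $z^r$.*

*Proof.* Suppose a pair $(A,B)$ of type $(c,r)$ has zero constant terms and error $(-1)^{r-1}ez^{c+r}+\cdots$ with $e\ge0$. Then $(A/w,B/z)$ has type $(c-1,r-1)$, and its error for $H^+$ is $(HA-B)/z$. By Lemma 2,
$$A=\frac{e}{\varepsilon^+_{c-1,r-1}}\,\Phi_{c,r}.$$
Apply this observation to the following four pairs, where $(A^+,B^+)=\Psi^+_{c-1,r-1}$.

| Pair | Type | $e$ |
|---|---|---|
| $\Psi_{c,r-1}-\Psi_{c,r}$ | $(c,r)$ | $\varepsilon_{c,r-1}$ |
| $\Psi_{c,r}-\Psi_{c-1,r}$ | $(c,r)$ | $\varepsilon_{c-1,r}$ |
| $((1+w)A^+,B^+)-\Psi_{c-1,r}$ | $(c-1,r)$, for $c\ge2$ | $\varepsilon^+_{c-1,r-1}$ |
| $\Psi_{c,r-1}-(A^+,(1-z)B^+)$ | $(c,r-1)$, for $r\ge2$ | $\varepsilon^+_{c-1,r-1}$ |

If $c=1$, the third pair has second component $0$ and error $O(z^r)$, so its first component is $O(z^r)$. If $r=1$, the first component of the fourth pair is $1-1=0$. ∎

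### 3.4 Proof of (1)⇒(3)

For a vertex $u=(c,r)$ with $c,r\ge1$, put $J_u=a_u+b_u$. By (4),
$$A_{c,r-1}-A_{c-1,r}=J_u\Phi_u.\tag{6}$$
Let $\mathcal D_n$ be the set of vertices with $c+r=n$. Telescoping along $\mathcal D_n$ gives
$$\sum_{u\in\mathcal D_n}J_u=\gamma,\qquad\prod_{(c,r)\in\mathcal D_n}\frac{A_{c,r-1}}{A_{c-1,r}}=H+O(z^n).\tag{7}$$

**Uniform bounds.** By (6), each $A_{c,r}$ equals $1-\sum J_u\Phi_u$, summed over part of an antidiagonal. Use induction on $k$, simultaneously for all positive series, together with $h_1[H^+]=\gamma+1$. This gives
$$|[w^k]A_{c,r}|\le\gamma(\gamma+1)\cdots(\gamma+k-1).$$
So each $z$-coefficient of $A_{c,r}$ and of $\Phi_{c,r}$ is bounded uniformly in $c,r$.

Now fix $k\ge2$ and compute modulo $z^k$, with the Euclidean norm on coefficients. Let $u=(c,r)\in\mathcal D_n$ with $n>k$. Write $u'=(c-1,r)$ and $u''=(c,r-1)$, and set $a_{0,r}=b_{c,0}=0$ and $\Phi_{0,r}=\Phi_{c,0}=0$.

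**The factors.** Comparing coefficients of $z$ in (5) and (6) gives $x_u+q_u=1+J_u$. Put $y_u=1-q_u$. Then $x_u\ge0$, $y_u\le1$ and $x_u-y_u=J_u\ge0$. Thus
$$E_u=\frac{1-y_uz}{1-x_uz}$$
is elementary. We can rewrite (5) as
$$A_{c-1,r}=\frac{\Phi_u}z(1-x_uz)+D_u,\qquad A_{c,r-1}=\frac{\Phi_u}z(1-y_uz)+D_u,$$
where the two remainders agree by (6):
$$D_u=x_u(\Phi_u-\Phi_{u'})=q_u(\Phi_{u''}-\Phi_u).\tag{8}$$
Consequently
$$\log\frac{A_{c,r-1}}{A_{c-1,r}}-\log E_u=\int_0^{J_u}\Big(\frac{\Phi_u}{A_{c-1,r}+s\Phi_u}-\frac{\Phi_u}{A_{c-1,r}-D_u+s\Phi_u}\Big)ds.$$
The denominators have constant term $1$ and uniformly bounded coefficients. By (7),
$$\Big\|\log H-\sum_{u\in\mathcal D_n}\log E_u\Big\|\le C(k,\gamma)\sum_{u\in\mathcal D_n}J_u\|D_u\|.\tag{9}$$

**The remainders tend to zero.** Insert $A_{c-1,r-1}$ in the left side of (6) and use (4). This gives
$$J_u\Phi_u=a_{u'}\Phi_{u'}+b_{u''}\Phi_{u''}.$$
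The identity also holds on the edges of the quadrant, since $A_{c,0}=A_{c-1,0}$ and $A_{0,r-1}-A_{0,r}=O(z^r)$. Its coefficient of $z$ says $J_u=a_{u'}+b_{u''}$. So when $J_u>0$, the series $\Phi_u$ is a weighted mean of $\Phi_{u'}$ and $\Phi_{u''}$.

Let $S_n=\sum_{u\in\mathcal D_n}J_u\|\Phi_u\|^2$. Summing the variance identity for these means gives
$$S_{n-1}-S_n=\sum_{u\in\mathcal D_n}\Big(a_{u'}\|\Phi_{u'}-\Phi_u\|^2+b_{u''}\|\Phi_{u''}-\Phi_u\|^2\Big).$$
Thus $S_n$ is nonnegative and eventually nonincreasing, so $S_{n-1}-S_n\to0$. Since $x_u,q_u\le1+\gamma$, the two expressions in (8) give
$$\sum_{u\in\mathcal D_n}J_u\|D_u\|^2=\sum_{u\in\mathcal D_n}(a_{u'}+b_{u''})\|D_u\|^2\le(1+\gamma)^2(S_{n-1}-S_n)\longrightarrow0.$$
By Cauchy–Schwarz and (7), the right side of (9) tends to $0$. Since $k$ was arbitrary, $\prod_{u\in\mathcal D_n}E_u\to H$ coefficientwise. Lemma 1 completes the proof of Theorem A. ∎

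**Remark (the conjecture).** The series (1) corresponds to the measure
$$\gamma\delta_0+\delta\delta_1+\sum\mathrm{Leb}[0,\alpha_n]+\sum\mathrm{Leb}[1-\beta_n,1],$$
which has no atom in $(0,1)$. So $\exp\frac{z}{1-z/2}$, which corresponds to $\delta_{1/2}$, is a counterexample.

**Remark (Edrei–Thoma).** If $H$ is Schur-positive, then $H(Nz)$ is positive for every $N>0$, by (F1). By Theorem A, the coefficients of $\log H$ are the moments of a compactly supported finite measure. This measure has an integer-valued nondecreasing density on $(-\infty,0)$, and an integer-valued nonincreasing density on $(1/N,\infty)$ for every $N$. It therefore equals $\gamma\delta_0+\sum\mathrm{Leb}[0,\alpha_i]+\sum\mathrm{Leb}[-\beta_j,0]$. This is the Edrei–Thoma theorem.

## 4. Proof of Theorem B

The usual way to show that extreme points are multiplicative is the Vershik–Kerov ring theorem. It needs nonnegative structure constants, and the $g_\lambda$ do not have them. We combine their ergodic method [VK1] with the following lemma instead.

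**Lemma 4.** *Let $Z$ be a positive, continuous, symmetric function of finite lists from $(0,p]$, equal to $1$ on the empty list and satisfying (3). Suppose that for some constant $\kappa$ and all $Y$,*
$$Z(Y,p)=Z(Y),\qquad\partial_cZ(Y,c)\big|_{c=p-}=\kappa Z(Y).$$
*Then $Z(y_1,\dots,y_n)=\prod_iZ(y_i)$. The same holds for formal power series, with $p=0$.*

*Proof.* Put $d=p$ in (3) and let $c\to p$. Since $(a-c)(b-p)-(a-p)(b-c)=(a-b)(c-p)$, the first-order term in $c-p$ is
$$(a-b)\big(Z(Y,a,b)Z(Y)-Z(Y,a)Z(Y,b)\big)=0.$$
Cancel $a-b$ and use induction on $n$. ∎

### 4.1 Generating functions

Since $o(\lambda,\mu)\le n$ for $\mu\in\mathcal P_n$, we have $|G_\lambda(y_1,\dots,y_n)|\le C_nG_\lambda(p,\dots,p)$ for complex $|y_i|\le p$. So for a harmonic function $v$, the series
$$Z(y_1,\dots,y_n)=\sum_{\lambda\in\mathcal P_n}v_n(\lambda)G_\lambda(y_1,\dots,y_n)$$
converges uniformly on that polydisc. It is symmetric and satisfies $Z(Y,p)=Z(Y)$. It determines $v$, because $G_\lambda=s_\lambda+{}$higher terms.

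We check that $v^{k,\omega}$ is harmonic. In the sum in (F3), only $\lambda_1$ is unbounded. Expanding (F2) along its first row shows that the sum converges absolutely inside the disc of convergence of $H_\omega$, which contains $p$. This settles the case $k=0$. For general $k$, use
$$G_{(\lambda+(k^{n+1}))/\!/(\mu+(k^n))}(y)=y^kG_{\lambda/\!/\mu}(y)\qquad(\mu\in\mathcal P_n).$$
The generating function of $v^{k,\omega}$ is $\prod_i\varphi(y_i)$, where
$$\varphi(y)=(y/p)^kH_\omega(y)/H_\omega(p).$$

We identify $(k,\omega)$ with $\varphi$. On $(0,p]$, the function $\varphi$ is nondecreasing with values in $(0,1]$. Bounded random variables are determined by their joint moments. Hence:

**(U)** A finite measure $\pi$ on $\Omega_p$ is determined by the integrals $\int\prod_i\varphi(y_i)\,d\pi$ with $y_i\in(0,p]$.

### 4.2 Extreme points with a second moment

**Proposition 5.** *If $v$ is normalized and extreme, and $\sum_mm^2p^mv_1((m))<\infty$, then $v=v^{k,\omega}$ for some $(k,\omega)\in\Omega_p$.*

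*Proof.* Let $(\lambda^{(n)})$ be the Markov chain in which a path $\varnothing=\lambda^{(0)},\dots,\lambda^{(n)}$ has probability
$$v_n(\lambda^{(n)})\prod_{j\le n}G_{\lambda^{(j)}/\!/\lambda^{(j-1)}}(p).$$
Put $m_j=|\lambda^{(j)}|-|\lambda^{(j-1)}|$ and $o_j=o(\lambda^{(j)},\lambda^{(j-1)})\le j-1$. For $y\in(0,p]$, the likelihood ratios
$$R_j(y)=\Big(\frac yp\Big)^{m_j}\Big(\frac{1-y}{1-p}\Big)^{o_j}$$
are bounded random variables. By the symmetry of $Z$ and the identity $Z(Y,p)=Z(Y)$,
$$\mathbb E\big[R_{j_1}(y_1)\cdots R_{j_n}(y_n)\big]=Z(y_1,\dots,y_n)\quad\text{for distinct }j_1,\dots,j_n.\tag{10}$$

*Step 1: $Z$ satisfies (3).* For $N\ge n$,
$$\mathbb E\Big[\prod_{j\le n}R_j(y_j)\,\Big|\,\lambda^{(N)},\lambda^{(N+1)},\dots\Big]=\frac{G_{\lambda^{(N)}}(y_1,\dots,y_n,p,\dots,p)}{G_{\lambda^{(N)}}(p,\dots,p)},$$
with $N$ arguments in each polynomial. By reverse martingale convergence and tail triviality, this tends almost surely to $Z(y_1,\dots,y_n)$. So (3) passes to the limit.

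*Step 2: second moments.* Put $X_j=m_j-\frac p{1-p}o_j$, which is bounded below. For $s\ge0$,
$$R_j(pe^{-s})=e^{-sX_j-o_j\psi(s)},\qquad\psi(s)=\frac{ps}{1-p}-\log\frac{1-pe^{-s}}{1-p}\in[0,Cs^2].$$
Since $o_1=0$, identity (10) gives
$$\mathbb Ee^{-sX_1}\le\mathbb Ee^{-sX_j}\le e^{Cjs^2}\,\mathbb Ee^{-sX_1}.$$
By hypothesis $\mathbb EX_1^2<\infty$. Letting $s\downarrow0$ shows that $\mathbb EX_j=\mathbb EX_1$. Fatou's lemma, applied to $(e^{-sX_j}-1+sX_j)/s^2\ge0$, then gives
$$\mathbb EX_j^2\le\mathbb EX_1^2+2Cj.$$

By dominated convergence, $(1-R_j(pe^{-s}))/s\to X_j$ in $L^2$. So (10) has two consequences. First, $\mathbb E[X_iX_j]$ takes the same value $\rho$ for all $i\ne j$. Second, for $Y=(y_1,\dots,y_n)$ and every $j>n$,
$$\mathbb E\Big[X_j\prod_{i\le n}R_i(y_i)\Big]=p\,\partial_cZ(Y,c)\big|_{c=p-}.\tag{11}$$

*Step 3: logarithmic averaging.* We follow the $L^2$ proof of de Finetti's theorem. Logarithmic weights absorb the linear growth of the variances. If $\sum c_j=0$, then
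$$\mathbb E\Big(\sum c_jX_j\Big)^2=\sum c_j^2(\mathbb EX_j^2-\rho)\le C'\sum jc_j^2 .$$
Let $\ell_N=\sum_{j\le N}1/j$ and $\bar X_N=\ell_N^{-1}\sum_{j\le N}X_j/j$. Then
$$\mathbb E(\bar X_N-\bar X_M)^2\le C'(\ell_N^{-1}+\ell_M^{-1}),$$
so $\bar X_N$ converges in $L^2$. The limit is tail-measurable, and hence equals the constant $\mathbb EX_1$. Averaging (11) with the same weights gives
$$p\,\partial_cZ(Y,c)\big|_{c=p-}=\mathbb EX_1\cdot Z(Y).$$
By Lemma 4, $Z(y_1,\dots,y_n)=\prod_i Z(y_i)$.

*Step 4: identification.* Write $Z(y)=\sum_mv_1((m))y^m=C_0y^kH(y)$ with $C_0>0$ and $H(0)=1$. By (F3),
$$\prod_{i\le n}Z(y_i)=C_0^n\sum_{\lambda\in\mathcal P_n}g_\lambda[H]\,G_{\lambda+(k^n)}(y_1,\dots,y_n).$$
Hence $g_\lambda[H]=C_0^{-n}v_n(\lambda+(k^n))\ge0$, and Theorem A gives $H=H_\omega$. This series has nonnegative coefficients and converges at $p$. If $\alpha_1>0$, it has a pole at $1/(1+\alpha_1)$. Therefore $(1+\alpha_1)p<1$. Finally, $Z(p)=1$ fixes $C_0$. ∎

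### 4.3 Removing the moment assumption

Let $v$ be any normalized harmonic function. For $0<a<p$ define
$$v^a_n(\mu)=\sum_\lambda G_{\lambda/\!/\mu}(a,a)\,v_{n+2}(\lambda).$$
These sums are finite, being at most a constant depending on $n$ times $v_n(\mu)$. By the commutation in (F3), $v^a$ is harmonic. Its generating function is $Z(Y,a,a)$.

We claim that $v^a$ has a finite second moment. First,
$$\sum_mm^2p^mv^a_1((m))\le\sum_{\lambda\in\mathcal P_3}v_3(\lambda)\,\lambda_1^2\,G_\lambda(p,a,a).\tag{12}$$
Put $\theta=a/p<1$. Comparing branching rules gives
$$G_\lambda(p,a,a)\le p^{|\lambda|}s_\lambda(1,\theta,\theta),\qquad G_\lambda(p,p,p)\ge(1-p)^3p^{|\lambda|}s_\lambda(1,1,1).$$
We have $s_\lambda(1,\theta,\theta)=\sum_\mu(\mu_1-\mu_2+1)\theta^{|\mu|}$, summed over $\mu\in\mathcal P_2$ interlacing $\lambda$. For each such $\mu$, $\lambda_1\le(\lambda_1-\lambda_2+1)(\mu_1+1)$. By Weyl's dimension formula, $(\lambda_1-\lambda_2+1)^2\le2s_\lambda(1,1,1)$. Therefore
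$$\lambda_1^2\,s_\lambda(1,\theta,\theta)\le2s_\lambda(1,1,1)\sum_{\mu\in\mathcal P_2}(\mu_1+1)^3\theta^{|\mu|}.$$
The last sum converges, and $\sum_\lambda v_3(\lambda)G_\lambda(p,p,p)=1$. So (12) is finite.

Decompose $v^a$ by (F5). Almost every extreme component has a finite second moment. By Proposition 5, there is a finite measure $\pi_a$ on $\Omega_p$ with
$$Z(Y,a,a)=\int\prod_i\varphi(y_i)\,d\pi_a.$$
Compute $Z(Y,a,a,b,b)$ in two ways and apply (U). This gives $\varphi(b)^2\pi_a=\varphi(a)^2\pi_b$. So the measure $\pi=\varphi(a)^{-2}\pi_a$ does not depend on $a$. Letting $a\uparrow p$ and using monotone convergence,
$$Z(Y)=\int\prod_i\varphi(y_i)\,d\pi .$$
Thus $\pi$ is a probability measure and $v=\int v^{k,\omega}\,d\pi$. It is unique by (U). Existence and uniqueness together show that the extreme points are exactly the $v^{k,\omega}$. ∎

## 5. Proof of Theorem C

By the Pieri rule and Theorem A, the stated integrals are nonnegative solutions of (2). Uniqueness of $\pi$ follows from Lemma 1 and the Stone–Weierstrass theorem.

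Let $f$ be an extreme solution, and define a linear functional $L$ on $\mathrm{Sym}$ by $L(g_\lambda)=f(\lambda)$. By (F5) and Theorem A, it suffices to show that $L$ is multiplicative. Equation (2) says that
$$L(h_1F)=\gamma L(F)\qquad(F\in\mathrm{Sym}).\tag{13}$$

Let $\lambda(t)$ be the process started from $\varnothing$ that jumps from $\mu$ to $\lambda=\mu+\square$ at rate $f(\lambda)/f(\mu)$. Its total jump rate is $\gamma+\operatorname{cor}(\mu)\le\gamma+\sqrt{2|\mu|}$, so it does not explode. By the Pieri rule, its transition probabilities are
$$e^{-\gamma t}K_t(\mu,\lambda)\frac{f(\lambda)}{f(\mu)},\qquad K_t(\mu,\lambda)=[g_\lambda]\big(e^{th_1}g_\mu\big).$$
Each $K_t(\mu,\lambda)$ is an entry of the exponential of a finite matrix, so it is entire in $t$.

*The process has trivial tail.* Its jump chain $(\lambda^{(n)})$ has trivial tail by (F5). Let $T_n$ be the time of the $n$th jump. Given the chain, $T_n-T_m$ is a sum of independent exponential variables. Its density is log-concave, and its variance satisfies
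$$V\ge\sum_{m\le j<n}(\gamma+\sqrt{2j})^{-2}\longrightarrow\infty\qquad(n\to\infty).$$
Such a density is unimodal and bounded by $V^{-1/2}$. So a shift by $s$ changes its law by at most $|s|V^{-1/2}$ in total variation.

Let $\mathcal A$ be a tail event of $\lambda(t)$. For each $n$, it is determined by $T_n$ and by the states and holding times from step $n$ on. Its conditional probability, given the chain and the first $m$ holding times, is therefore a function of $T_m$ and $(\lambda^{(j)})_{j\ge m}$. By the shift estimate, this function does not depend on $T_m$. It thus equals $\mathbb P(\mathcal A\mid\text{chain})$ for every $m$, so it is a tail function of the chain and is constant. As $m\to\infty$ it converges to $\mathbf 1_{\mathcal A}$. Hence $\mathcal A$ is trivial.

*Multiplicativity.* Apply reverse martingale convergence to $\mathbb P(\lambda(1)=\mu\mid\lambda(N))$. Almost surely, for all $\mu$,
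$$\frac{K_{N-1}(\mu,\lambda(N))}{K_N(\varnothing,\lambda(N))}\longrightarrow e^{-\gamma}f(\mu).$$
So $L$ is a pointwise limit of multiples of functionals $F\mapsto[g_\lambda](e^{th_1}F)$.

To any functional $L'$ attach the formal series $Z(y_1,\dots,y_n)=L'(H(y_1)\cdots H(y_n))$, where $H(y)=\sum h_my^m$. For $L'=[g_\lambda]$, this series is $G_\lambda$ by (F3), so it satisfies (3). Append $M$ copies of $t/M$ to $Y$ and use the coefficientwise limit $H(t/M)^M\to e^{th_1}$. This gives (3) for $F\mapsto[g_\lambda](e^{th_1}F)$, first formally in $t$ and then for all $t$ by analyticity. Hence (3) holds for $L$.

Finally, the series attached to $L$ satisfy $Z(Y,0)=Z(Y)$, and (13) gives $\partial_cZ(Y,c)|_{c=0}=\gamma Z(Y)$. By Lemma 4, $L(h_{m_1}\cdots h_{m_n})=\prod_i L(h_{m_i})$. ∎

## 6. Proof of Theorem D

Take $f(\lambda)=g_\lambda[e^z]$ and $\gamma=1$ in §5. The jump chain has law $p_n(\lambda)f(\lambda)$ at step $n$, and
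$$\mathbb P(\lambda(t)=\lambda)=e^{-t}K_t(\lambda)f(\lambda),\qquad K_t(\lambda):=K_t(\varnothing,\lambda).$$
Both factors have probabilistic interpretations.

**(a)** By the Pieri rule, $\partial_tK_t(\lambda)=\sum_{\mu=\lambda-\square}(K_t(\mu)-K_t(\lambda))$. So $K_t(\lambda)$ is the probability that $\lambda$ is erased by time $t$ when each corner is removed at rate $1$. Giving each column its own clock shows that
$$K_t(\lambda)\le\prod_j\mathbb P(\mathrm{Poi}(t)\ge\lambda_j').$$

**(b)** The measure $\nu_r(\lambda)=e^{-r}f(\lambda)$ on $\mathcal P_r$ is a last-passage law [Y3, Theorem 1 and §5]. Place independent unit-rate Poisson processes on the lines $[0,1]\times\{i\}$, $1\le i\le r$. Then $\lambda_i$ is the length of a longest chain on lines $i,\dots,r$, moving right with weakly decreasing line index.

On $N$ lines, the longest chain stochastically dominates the longest increasing subsequence $I_N$ of a uniform permutation of $\mathrm{Poi}(N)$ letters. We use three facts about $I_N$:

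- $\mathbb EI_N\le2\sqrt N$ [VK2].
- For $c<2$, $\mathbb P(I_N\le c\sqrt N)$ decays exponentially in $N$ [S].
- $\mathbb P(I_N<m)\le e^{-N+2m\sqrt N}$. Indeed, by RSK at most $m^{2n}$ permutations of $n$ letters have no increasing subsequence of length $m$.

**Upper bound on the area.** By (F1), the $g_\lambda$ with $\lambda_1=c$ span the same space as the $s_\lambda$ with $\lambda_1=c$. Project $h_1^n$ onto this space in both bases, specialize at $e^z$, and sum with weights $e^{-t}t^n/n!$. This shows that $\lambda_1(t)$ has the law of $I_t$. The rearrangement is justified by the bounds $\sum_\lambda|[g_\lambda]h_1^n|\le C^n\sqrt{n!}$, from the Pieri rule, and $f(\lambda)\le e^{|\lambda|}$, from (b).

Since $\operatorname{cor}(\lambda)\le\lambda_1$,
$$\mathbb E|\lambda(t)|=\int_0^t\big(1+\mathbb E\operatorname{cor}(\lambda(s))\big)\,ds\le t+\tfrac43t^{3/2}.\tag{14}$$

**Lower bound on the shape.** Fix $x,y>0$ with $y<1-x^2/4$, and put $k=\lceil yt\rceil$. We show that $\mathbb P(\lambda_k(t)\le x\sqrt t)\to0$.

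Since $x<2\sqrt{1-y}$, there is $\epsilon\in(0,1)$ such that, for large $t$, the longest chain on lines $k,\dots,\lfloor t\rfloor$ is at most $x\sqrt t$ with probability at most $e^{-2\epsilon t}$. Put $r=\lceil10t\rceil$ and $s=\lceil(1+\epsilon)t\rceil$, and split into three cases.

1. Partitions with more than $r$ rows have total probability at most
$$\sum_{j>r}e^j\,\mathbb P(\mathrm{Poi}(t)\ge j)\le\sum_{j>r}(e^2t/j)^j\to0.$$
2. Partitions in $\mathcal P_r$ with $\lambda_s\ge m$ have total probability at most $e^r\,\mathbb P(\mathrm{Poi}(t)\ge s)^m$. This tends to $0$ for a sufficiently large fixed $m$.
3. By independence of disjoint sets of lines, the remaining partitions with $\lambda_k\le x\sqrt t$ have total probability at most
$$e^{r-t}\,\nu_r(\lambda_s<m,\ \lambda_k\le x\sqrt t)\le e^{r-t}\,e^{-(r-s)+O(\sqrt t)}\,e^{-2\epsilon t}=e^{-\epsilon t+O(\sqrt t)}.$$

**Conclusion.** Rescale $\lambda(t)$ by $t^{-1/2}$ horizontally and $t^{-1}$ vertically. With probability tending to $1$, it contains any given point strictly under the parabola $y=1-x^2/4$. The region under this parabola has area $4/3$. By (14), the expected area outside it tends to $0$.

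So the rescaled profile converges to $\max(1-x^2/4,0)$ in $L^1$, in probability. By monotonicity it also converges at each $x>0$, and $|\lambda(t)|/t^{3/2}\to4/3$.

Put $t_n=(3n/4)^{2/3}$. For every $\delta>0$, with probability tending to $1$,
$$\lambda((1-\delta)t_n)\subset\lambda^{(n)}\subset\lambda((1+\delta)t_n).$$
Since $2\sqrt{t_n}=(6n)^{1/3}$, the theorem follows. ∎
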